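\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,url}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{conj0}{CONJECTURE}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{corB}{COROLLARY B}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\Sn}{\mathsf{S}_n}

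\begin{document}

\title{A short proof of the reduction theorem for the Feit conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boltje, Kleshchev, Navarro and Tiep reduced Feit's conjecture on conductors of characters to an inductive condition on simple groups. We give a short proof of their theorem which uses only textbook character theory, central simple algebras and universal central extensions. For the statement about primitive characters, a single non-abelian composition factor satisfying the condition is enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

That irrational character values force a finite group to have elements of prescribed orders was known to Blichfeldt and Burnside at the start of the last century. Brauer returned to the subject in Problem 41 of \cite{Br63}, and in 1980 Feit \cite{F80} asked a question which covers both that problem and the classical results. For $\chi\in\Irr(G)$, let $\Q(\chi)$ be the field generated by the values of $\chi$. The conductor $c(\chi)$ is the least $n$ such that $\Q(\chi)$ lies in the $n$th cyclotomic field.

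\begin{conj0}[Feit]
If $\chi$ is an irreducible character of a finite group $G$, then some element of $G$ has order $c(\chi)$.
\end{conj0}

The solvable case is due to Amit and Chillag \cite{AC86} and to Ferguson and Turull \cite{FT86}. In 2025, Boltje, Kleshchev, Navarro and Tiep \cite{BKNT} reduced the general case to a statement about simple groups, the {\sl inductive Feit condition} (Definition~\ref{inductive} below). Our purpose is to give a short proof of their main theorem, in the following form.

\begin{thmA}
Let $\chi$ be a non-linear primitive irreducible character of a finite group $G$. Assume that $G$ is solvable, or that at least one non-abelian composition factor of $G$ satisfies the inductive Feit condition. Then $\Q(\chi)=\Q(\psi)$ for some irreducible character $\psi$ of a proper self-normalizing subgroup of $G$.
\end{thmA}

This contains Theorem A of \cite{BKNT}, where the condition is imposed on all the non-abelian composition factors. As there, the reduction follows at once.

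\begin{corB}
Feit's conjecture is true for every finite group all of whose non-abelian simple sections satisfy the inductive Feit condition.
\end{corB}

The proof in \cite{BKNT} draws on three substantial sources. The first is the theory of character triples with Galois action of \cite{NSV}, including the butterfly theorem and the results on quotients, central products and wreath products. The second is Ladisch's theorem \cite{L16}, proved by means of the Brauer--Clifford group, which replaces a character triple by one induced from a cyclic normal subgroup. The third is Isaacs' theory of fully ramified sections \cite{Is73}. We use none of these, and from \cite{BKNT} we need only the definition.

Instead we work inside the rational span of a representation $\D$ affording $\chi$. A chief factor of $G$ gives a simple subalgebra of this span, and hence a factorization $\D(h)=R(h)\otimes T(h)$ on a suitable subgroup $H$. We replace $R$ by another projective representation $R'$, and $\psi$ is the character of $R'\otimes T$ (Lemma~\ref{exchange}). Two observations make this work for a non-abelian chief factor $K/N$. First, the Galois part of the inductive condition allows us to choose $R$ and $R'$ inside rational spans of representations (Lemma~\ref{rational}), after which there is no Galois action to keep track of. Second, whatever $N$ is, the universal covering group of $K/N$ maps canonically to the units of the rational span of $\D(K)$ (Step~1 of Theorem~\ref{nonabelian}). So $G$ never has to be replaced by another group.

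Several ingredients have earlier sources. The division into an abelian and a non-abelian case, and the choice of $H$ in the latter, follow \cite{BKNT}. Exchanging a tensor factor is the usual way to compare character triples \cite[Chapter 11]{Is}, and the tensor construction for wreath products is standard in reduction theorems \cite{N,NSV}. Factor sets with values in a character field were studied by Dade \cite{D74}, and relations between character triples have been interpreted through graded algebras by Marcus and Minu\c{t}\u{a} \cite{MM}. Our treatment of an abelian chief factor is essentially the coprime case of Ladisch's ``magic representations'' \cite{L10}, and we include the short argument in full.

\section{Forms of matrix algebras}

Our character-theoretic notation is that of \cite{Is}. Groups act on the right, and representations are complex matrix representations. A character or representation is {\bf homogeneous} if it is a multiple of an irreducible one. We identify complex numbers with scalar matrices, and write $\Q\mathcal S$ and $\C\mathcal S$ for the rational and complex spans of a set $\mathcal S$ of matrices.

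We recall four standard facts; see \cite[Chapter 3]{FD} and \cite[Section 9]{R}. In the first three, $B\subseteq\Mat_d(\C)$ is a finite-dimensional simple $\Q$-algebra whose center is a subfield $F$ of the scalar matrices. We then say that $B$ is central simple over $F$.

\begin{enumerate}[\rm(F1)]
\item (Skolem--Noether.) If an invertible matrix normalizes $B$, then it acts on $B$ as conjugation by an element of $B^\times$.

\item (Centralizer theorem.) If $A\subseteq B$ is also central simple over $F$, then so is its centralizer $C$ in $B$, and multiplication gives $A\otimes_FC\cong B$.

\item We have $\C B\cong\C\otimes_FB\cong\Mat_e(\C)$, where $e^2=\dim_FB$. If $e=d$, we call $B$ an {\bf $F$-form} of $\Mat_e(\C)$. In general, a change of basis brings $B$ to the shape $B_0\otimes I_{d/e}$ for an $F$-form $B_0$ of $\Mat_e(\C)$. On an $F$-form, trace and determinant are the reduced trace and norm, so they take values in $F$.

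\item If $\D$ is a homogeneous representation of a finite group $G$ with irreducible constituent $\chi$, then $\Q\D(G)$ is central simple over $\Q(\chi)$, of dimension $\chi(1)^2$. Indeed, it is a quotient of the semisimple algebra $\Q G$, so its center is spanned by the images of the class sums, which are the scalars $|g^G|\chi(g)/\chi(1)$.
\end{enumerate}

The character $\psi$ of Theorem A will always come from the next lemma.

\begin{lem}\label{exchange}
Let $\D\colon G\to\GL_{ef}(\C)$ afford $\chi\in\Irr(G)$, and let $H\le G$. Let $B$ and $B'$ be $F$-forms of $\Mat_e(\C)$ and $\Mat_{e'}(\C)$, and let $R\colon H\to B^\times$ and $R'\colon H\to (B')^\times$ be projective representations with the same factor set. Assume that
\begin{enumerate}[\rm(i)]
\item the ring $\Q\D(G)$ is generated by $B\otimes I_f$ and $\D(H)$;
\item for $h\in H$, conjugation by $\D(h)$ and by $R(h)\otimes I_f$ agree on $B\otimes I_f$.
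\end{enumerate}
Then $\D(h)=R(h)\otimes T(h)$ for unique matrices $T(h)\in\GL_f(\C)$, and
$$\D'(h)=R'(h)\otimes T(h)$$
defines a representation of $H$. If moreover
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item $B'\otimes I_f\subseteq\Q\D'(H)$,
\end{enumerate}
then the character $\psi$ of $\D'$ is irreducible and $\Q(\psi)=\Q(\chi)$.
\end{lem}

\begin{proof}
By (ii), the matrix $\D(h)(R(h)^{-1}\otimes I_f)$ centralizes $\Mat_e(\C)\otimes I_f$, so it has the form $I_e\otimes T(h)$. As $\D$ is multiplicative, $T$ is a projective representation whose factor set is inverse to that of $R$. Hence $\D'$ is a representation.

Let $\TT$ be the $\Q$-algebra generated by $T(H)$. A ring containing $B\otimes I_f$ contains $\D(h)$ if and only if it contains $I_e\otimes T(h)$, and similarly for $B'$ and $\D'$. So (i) and (iii) give
$$\Q\D(G)=\Q\{b\otimes t\mid b\in B,\ t\in\TT\},\qquad
\Q\D'(H)=\Q\{b'\otimes t\mid b'\in B',\ t\in\TT\}.$$
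Take complex spans. Since $\D$ is irreducible, $\C\TT=\Mat_f(\C)$, and therefore $\D'$ is irreducible. Now take traces. Since $\tr(B)=F=\tr(B')$, the values of $\chi$ and the values of $\psi$ have the same $\Q$-span, namely that of $F\cdot\tr(\TT)$.
\end{proof}

\section{The inductive Feit condition}

Let $\Q^{\rm ab}$ be the field generated by the complex roots of unity, and put $\G=\Gal(\Q^{\rm ab}/\Q)$. Subscripts on acting groups denote stabilizers. If $N\trianglelefteq G$ and $\theta\in\Irr(N)$ is $G$-invariant, a projective representation $\PP$ of $G$ is {\bf associated} with $\theta$ if $\PP_N$ affords $\theta$, and $\PP(gx)=\PP(g)\PP(x)$ and $\PP(xg)=\PP(x)\PP(g)$ for $g\in G$ and $x\in N$.

The following is Definition 3.1 of \cite{BKNT}, with the order relation of \cite[Definition 2.3]{BKNT} written out.

\begin{defi}\label{inductive}
A non-abelian finite simple group $S$, with universal covering group $X$, satisfies the {\bf inductive Feit condition} if for each $\tau\in\Irr(X)$ there are $U<X$ and $\mu\in\Irr(U)$ with the following properties, where $\Gamma=\Aut(X)_U$.
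\begin{enumerate}[\rm(i)]
\item $\norm XU=U$, and every $\Aut(X)$-conjugate of $U$ is $X$-conjugate to $U$.
\item $(\Gamma\times\G)_\tau=(\Gamma\times\G)_\mu$.
\item There are projective representations $\PP$ of $X\rtimes\Gamma_\tau$ and $\PP'$ of $U\rtimes\Gamma_\tau$, associated with $\tau$ and $\mu$ and with entries in $\Q^{\rm ab}$, such that:
\begin{enumerate}[\rm(a)]
\item their factor sets have roots of unity as values and agree on $U\rtimes\Gamma_\tau$;
\item if $c\in U\rtimes\Gamma_\tau$ centralizes $X$, then $\PP(c)$ and $\PP'(c)$ are the same scalar;
\item if $a=(h,\sigma)\in(U\rtimes\Gamma)\times\G$ fixes $\tau$, then there is a function $\nu_a\colon X\rtimes\Gamma_\tau\to\C^\times$, constant on the cosets of $X$, such that $\PP^a$ is similar to $\nu_a\PP$ and $(\PP')^a$ is similar to $\nu_a\PP'$. Here $\PP^a(g)=\PP(hgh^{-1})^\sigma$, and likewise for $\PP'$.
\end{enumerate}
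\end{enumerate}
\end{defi}

We translate this into the language of Lemma~\ref{exchange}. We write $\tau^n$ for the character $\tau\times\dots\times\tau$ of $X^n$.

\begin{lem}\label{rational}
Let $X$, $\tau$, $U$, $\mu$ and $\Gamma$ be as in Definition~\ref{inductive}. Let $n\ge1$, and let $\Delta=\Gamma_\tau\wr\Sn$ act naturally on $X^n$. Then there are representations $\rho$ of $X^n$ and $\rho'$ of $U^n$ affording $\tau^n$ and $\mu^n$, and projective representations $R$ and $R'$ of $\Delta$ with the same factor set, such that:
\begin{enumerate}[\rm(a)]
\item $B=\Q\rho(X^n)$ and $B'=\Q\rho'(U^n)$ are both $\Q(\tau)$-forms, $R(\Delta)\subseteq B$ and $R'(\Delta)\subseteq B'$;
\item $R(\delta)^{-1}\rho(y)R(\delta)=\rho(y^\delta)$ for $y\in X^n$ and $\delta\in\Delta$;
\item if $\delta$ is conjugation by $u\in U^n$, then $R(\delta)=\zeta\rho(u)$ and $R'(\delta)=\zeta\rho'(u)$ for one and the same scalar $\zeta$.
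\end{enumerate}
\end{lem}

\begin{proof}
Put $F=\Q(\tau)$. By \ref{inductive}(ii) we have $\G_\tau=\G_\mu$. Hence $\tau$, $\mu$, $\tau^n$ and $\mu^n$ all have field of values $F$, and $B$ and $B'$ will be $F$-forms by (F4).

Suppose first that $n=1$. Take $\rho=\PP_X$ and $\rho'=\PP'_U$, and let $\gamma\in\Gamma_\tau$. Then $\PP(\gamma)^{-1}\rho(x)\PP(\gamma)=\rho(x^\gamma)$ for $x\in X$. By (F1) and Schur's lemma, $\PP(\gamma)=zb$ with $z\in\C^\times$ and $b\in B^\times$. As $\rho(X)$ spans the full matrix algebra, we can choose $x\in X$ with $t:=\tr\PP(\gamma x)\ne0$. Then $t=z\tr(b\rho(x))\in zF^\times$, so $\PP(\gamma)/t\in B$. In the same way, $\PP'(\gamma)/t'\in B'$ for some $t'=\tr\PP'(\gamma u)\neq0$ with $u\in U$.

If $\sigma\in\G$ fixes $F$, then $a=(1,\sigma)$ fixes $\tau$. Taking traces in \ref{inductive}(iii)(c) gives
$$t^\sigma=\nu_a(\gamma)\,t\qquad\text{and}\qquad (t')^\sigma=\nu_a(\gamma)\,t'.$$
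Thus $t'/t\in F$, and we may divide by the same number on both sides:
$$R(\gamma):=\PP(\gamma)/t\in B,\qquad R'(\gamma):=\PP'(\gamma)/t\in B'.$$
The factor sets of $R$ and $R'$ agree because those of $\PP$ and $\PP'$ do, and (a) and (b) hold. If $\gamma$ is conjugation by $u\in U$, then $u^{-1}\gamma$ centralizes $X$, so (c) follows from \ref{inductive}(iii)(b).

For general $n$, denote the objects just constructed by $\rho_1,\rho_1',R_1,R_1'$, and let $\alpha$ be the common factor set. Let $\rho$ and $\rho'$ be the $n$th outer tensor powers of $\rho_1$ and $\rho_1'$. Let $\Pi$ and $\Pi'$ be the representations of $\Sn$ which permute the tensor factors of the two underlying spaces. For $\delta=(\gamma_1,\dots,\gamma_n)\pi\in\Delta$ set
$$R(\delta)=\bigl(R_1(\gamma_1)\otimes\dots\otimes R_1(\gamma_n)\bigr)\Pi(\pi),\qquad
R'(\delta)=\bigl(R'_1(\gamma_1)\otimes\dots\otimes R'_1(\gamma_n)\bigr)\Pi'(\pi).$$
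At the pair $(\delta,(\eta_1,\dots,\eta_n)\kappa)$, both factor sets take the value $\prod_i\alpha(\gamma_i,\eta_{i\pi})$. Properties (b) and (c) are inherited from the case $n=1$. For (a), it remains to see that $\Pi(\pi)\in B$ and $\Pi'(\pi)\in B'$ when $\pi$ is a transposition. By Schur's orthogonality relations for matrix entries, the matrix interchanging two tensor factors is
$$\frac{\tau(1)}{|X|}\sum_{x\in X}\rho_1(x)\otimes\rho_1(x^{-1}).$$
The coefficients are rational, so $\Pi(\pi)\in B$. The same formula for $U$ and $\rho_1'$ gives $\Pi'(\pi)\in B'$.
\end{proof}

\section{Proof of Theorem A}

We apply Lemma~\ref{exchange} first to a non-abelian chief factor and then to an abelian one.

Recall that a finite perfect group $L$ has a universal central extension $Y\to L$: for every central extension $E\to L$, finite or not, exactly one homomorphism $Y\to E$ commutes with the maps to $L$. In particular, automorphisms of $L$ lift uniquely to $Y$. If $L=S^n$ with $S$ non-abelian simple, then $Y=X^n$, where $X$ is the universal covering group of $S$, and the kernel is $\zent Y$. See \cite[Section 33]{A} and \cite[Appendix B]{N}.

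\begin{thm}\label{nonabelian}
Let $K/N\cong S^n$ be a chief factor of a finite group $G$, where $S$ is a non-abelian simple group satisfying the inductive Feit condition. Let $\chi\in\Irr(G)$ be such that $\chi_K$ and $\chi_N$ are homogeneous. Then there are $H=\norm GH<G$ and $\psi\in\Irr(H)$ with $\Q(\psi)=\Q(\chi)$.
\end{thm}

\begin{proof}
Let $\D$ afford $\chi$. By (F4), the algebra $A=\Q\D(N)$ is central simple over a field of scalars, and it is normalized by $\D(G)$. Let $Y=X^n\to K/N$, $y\mapsto\bar y$, be the universal central extension, so that $\bar y$ is a coset of $N$ in $K$. The action of $G$ on $K/N$ lifts uniquely to $Y$, and every $k\in\bar y$ acts as conjugation by $y$. The $n$ factors of $Y$ are the derived subgroups of the preimages of the simple factors of $K/N$, so $G$ permutes them transitively.

\smallskip
{\sc Step 1.} {\sl There is a homogeneous representation $\iota$ of $Y$ such that, for all $y\in Y$, $k\in\bar y$ and $g\in G$,}
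\begin{equation}\label{iota}
\iota(y)\in A^\times\D(k)\qquad\text{\sl and}\qquad \iota(y^g)=\D(g)^{-1}\iota(y)\D(g).
\end{equation}

The set $A^\times\D(k)$ depends only on $Nk$. Consider the group
$$E=\{(Nk,M)\mid k\in K,\ M\in A^\times\D(k),\ M\text{ centralizes }A\}\le K/N\times\GL_{\chi(1)}(\C).$$
By (F1), the first projection maps $E$ onto $K/N$. Its kernel consists of the pairs $(N,M)$ with $M\in\zent A^\times$, and these $M$ are scalars. So $E$ is a central extension of $K/N$, and there is a unique homomorphism $Y\to E$ of the form $y\mapsto(\bar y,\iota(y))$. For $g\in G$, the map $y\mapsto(\bar y,\D(g)\iota(y^g)\D(g)^{-1})$ is another such homomorphism. This proves \eqref{iota}.

The algebra $\C\D(K)$ is generated by the commuting sets $A$ and $\iota(Y)$. Hence the center of $\C\iota(Y)$ lies in the center of $\C\D(K)$, which consists of scalars because $\chi_K$ is homogeneous. Therefore $\iota$ is homogeneous.

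\smallskip
{\sc Step 2.} {\sl The subgroup $H$.}

By \eqref{iota}, the irreducible constituent $\tau_1\times\dots\times\tau_n$ of $\iota$ is $G$-invariant. By transitivity the $\tau_i$ are $\Aut(X)$-conjugate. After changing the identification of each factor of $Y$ with $X$, we may assume that they all equal $\tau\in\Irr(X)$. Then $G$ acts on $Y$ through $\Aut(X)_\tau\wr\Sn$.

Choose $U$ and $\mu$ for $\tau$ as in Definition~\ref{inductive}, and let $H$ be the stabilizer of $U^n$ in $G$. Then $H$ contains $N$ and acts on $Y$ through $\Delta=\Gamma_\tau\wr\Sn$. By \ref{inductive}(i), every $G$-conjugate of $U^n$ is $Y$-conjugate to $U^n$, whence $G=KH$. Also
$$\zent Y\le\norm Y{U^n}=U^n<Y,$$
so $U^n$ is the full preimage of $(H\cap K)/N$ in $Y$, and $H<G$. An element which normalizes $H$ normalizes $H\cap K$ and thus stabilizes $U^n$. Hence $H=\norm GH$.

\smallskip
{\sc Step 3.} {\sl The character $\psi$.}

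Take $\rho,\rho',B,B',R,R'$ from Lemma~\ref{rational}, and view $R$ and $R'$ as projective representations of $H$ through $H\to\Delta$. After a change of basis, $\iota=\rho\otimes I_f$, so that $B\otimes I_f=\Q\iota(Y)$. We check the hypotheses of Lemma~\ref{exchange}.

By \eqref{iota}, the ring $\Q\D(K)$ is generated by $A$ and $\iota(Y)$. Since $N\le H$ and $G=KH$, hypothesis (i) holds. Hypothesis (ii) follows from \eqref{iota} and Lemma~\ref{rational}(b). So $T$ and $\D'$ are defined.

For (iii), let $u\in U^n$. All elements of the coset $\bar u\subseteq H$ act on $Y$ as conjugation by $u$. By Lemma~\ref{rational}(c), there is a scalar $\zeta$ with
$$\D(k)=\rho(u)\otimes\zeta T(k)\qquad\text{and}\qquad\D'(k)=\rho'(u)\otimes\zeta T(k)\qquad\text{for all }k\in\bar u.$$
By \eqref{iota}, we can write $\rho(u)\otimes I_f=\sum_{k\in\bar u}a_k\D(k)$ with $a_k\in\Q$. Then $\sum_ka_k\zeta T(k)=I_f$, and consequently $\rho'(u)\otimes I_f=\sum_ka_k\D'(k)$. This proves (iii), and Lemma~\ref{exchange} provides $\psi$.
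\end{proof}

\begin{thm}\label{abelian}
Let $K/N$ be a non-central abelian $p$-chief factor of a finite group $G$, with a complement $H/N$ in $G/N$ of order prime to $p$. Let $\chi\in\Irr(G)$ be such that $\chi_K$ and $\chi_N$ are homogeneous. Then $\Q(\psi)=\Q(\chi)$ for some $\psi\in\Irr(H)$.
\end{thm}

\begin{proof}
Let $\theta\in\Irr(K)$ and $\lambda\in\Irr(N)$ lie under $\chi$. Both are $G$-invariant, and $\theta_N=e\lambda$ for some $e$. The group $V=\Irr(K/N)$ is an irreducible $G$-module with non-trivial action, and $J=\{\beta\in V\mid\beta\theta=\theta\}$ is a submodule. From $(\theta_N)^K=\sum_{\beta\in V}\beta\theta$ we get $e^2=[\theta_N,\theta_N]=|J|$, so $e$ is a power of $p$.

We claim that $\Q(\theta)$ equals its subfield $F=\Q(\lambda)$. If $\sigma\in\Gal(\Q(\theta)/F)$, then $\theta^\sigma$ lies over $\lambda$, so $\theta^\sigma=\beta\theta$ for some $\beta\in V$. If $J=V$, then $\theta^\sigma=\theta$. If $J=1$, then $\beta$ is unique, hence $G$-invariant, hence trivial. The claim follows.

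Let $\D$ afford $\chi$. By (F4), the algebras $\Q\D(N)\subseteq\Q\D(K)$ are central simple over $F$, of dimensions $\lambda(1)^2$ and $e^2\lambda(1)^2$. By (F2) and (F3), we may assume that the centralizer of the first in the second is $B\otimes I_f$ for an $F$-form $B$ of $\Mat_e(\C)$. Together with $\Q\D(N)$ it generates $\Q\D(K)$, so hypothesis (i) of Lemma~\ref{exchange} holds.

The group $H/N$ acts on $B\otimes I_f$ by conjugation through $\D$. By (F1), this action is induced by a projective representation $R\colon H/N\to B^\times$, whose factor set $\alpha$ takes values in $F^\times$. Taking determinants shows that the class of $\alpha$ in $\mathrm H^2(H/N,F^\times)$ is killed by $e$. It is also killed by $|H/N|$, so it is trivial. After rescaling by elements of $F^\times$, we may therefore assume that $R$ is an ordinary representation of $H/N$.

Apply Lemma~\ref{exchange} with $B'=F$ and $R'$ the trivial representation of degree $1$, so that $\D'=T$. Hypothesis (ii) holds by the choice of $R$. Since $\D_N=I_e\otimes T_N$, the representation $T_N$ is homogeneous with constituent $\lambda$. By (F4), $\Q T(N)$ contains the scalars $F$, which is hypothesis (iii).
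\end{proof}

\begin{proof}[Proof of Theorem A]
Since $\chi$ is primitive, its restriction to every normal subgroup is homogeneous \cite[Corollary 6.12]{Is}. If a non-abelian composition factor $S$ satisfies the inductive Feit condition, then $G$ has a chief factor $S^n$, and Theorem~\ref{nonabelian} applies.

Now let $G$ be solvable. Irreducible characters of nilpotent groups are monomial \cite[Corollary 6.14]{Is}, so $G$ is not nilpotent. Choose $N\trianglelefteq G$ maximal such that $G/N$ is not nilpotent, and let $K/N$ be a minimal normal subgroup of $G/N$, an abelian $p$-group. Then $G/K$ is nilpotent, so $K/N$ is not central. It is the only minimal normal subgroup of $G/N$, as otherwise $G/N$ would embed in a product of two nilpotent groups.

Let $H/N$ be a non-normal maximal subgroup of $G/N$, so that $H=\norm GH<G$. Maximal subgroups of $G/K$ are normal, so $K\not\le H$ and $G=KH$. Then $H\cap K$ is normal in $G$, and so equals $N$. Thus $H/N\cong G/K$ is nilpotent. Let $P/N$ be its normal Sylow $p$-subgroup. The centralizer of $P/N$ in $K/N$ is non-trivial and normal in $G/N$, so it is all of $K/N$. Hence $P/N$ is normal in $G/N$. As it does not contain $K/N$, it is trivial. Now Theorem~\ref{abelian} applies.
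\end{proof}

\begin{proof}[Proof of Corollary B]
The hypothesis passes to subgroups, and we use induction on $|G|$. It suffices to find an element whose order is a multiple of $c(\chi)$. If $\chi$ is linear, take $g$ such that $\chi(g)$ generates the cyclic group $\chi(G)$. Otherwise there are $H<G$ and $\psi\in\Irr(H)$ with $\Q(\chi)\subseteq\Q(\psi)$: this follows from the induction formula if $\chi$ is imprimitive, and from Theorem A if it is primitive. Then $c(\chi)$ divides $c(\psi)$, which by induction is the order of an element of $H$.
\end{proof}

We end with two remarks. First, the last argument shows that if $G$ is a counterexample of least order to Feit's conjecture, then $G$ is not solvable and \emph{none} of its non-abelian composition factors satisfies the inductive Feit condition. By \cite[Theorems C and 5.1]{BKNT}, such a group has no alternating or sporadic non-abelian composition factor.

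Second, we have not used all of Definition~\ref{inductive}. From (ii) we needed only $\Gamma_\tau=\Gamma_\mu$ and $\Q(\tau)=\Q(\mu)$, and from (iii)(c) only the pairs $(1,\sigma)$. Theorem A and Corollary B therefore remain true under the formally weaker condition that asks only this much of (ii) and (iii)(c). In verifying that condition for a simple group, one can ignore the automorphisms which send $\tau$ to a different Galois conjugate, except in (i).

\end{document}
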